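\documentclass[11pt]{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\fq}{{\mathbb F}_{q}}
\newcommand{\fqk}{{\mathbb F}_{q^k}}
\newcommand{\fqn}{{\mathbb F}_{q^n}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cU}{{\mathcal U}}

\title{Rigidity of maximum Sidon spaces\\ and the largest cyclic subspace codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018 Roth, Raviv and Tamo constructed Sidon spaces of the largest possible dimension $k$ in $\F_{q^{2k}}$, and joined their orbits into cyclic subspace codes of minimum distance $2k-2$. These codes reach about one half of the packing bound, and it has remained open whether this factor can be removed. We prove that it cannot. For $k\geq65$ and $q\geq(2k)^{10}$, we show that every $k$-dimensional Sidon space in $\F_{q^{2k}}$ is of Roth--Raviv--Tamo type, and that the largest cyclic code with these parameters has exactly $\lfloor\frac{q-1}{2}\rfloor\frac{q^{2k}-1}{q-1}+q^k+1$ codewords. In contrast, the packing bound is asymptotically attained in $\F_{q^{rk}}$ for every $r\geq3$.
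As in the theory of partially scattered polynomials, we split the Sidon property into an R-part, concerning multipliers in a subfield, and an L-part, concerning the other multipliers. The R-part yields a combinatorial dichotomy, and the L-part excludes one of its two cases by means of an absolutely irreducible component of a determinantal variety.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power, let $2\leq k\leq n/2$, and let $\cG_q(n,k)$ be the set of $k$-dimensional $\fq$-subspaces of $\fqn$. The \emph{orbit} of $U\in\cG_q(n,k)$ is the set $\{\lambda U\colon\lambda\in\fqn^*\}$, and a union of orbits is called a \emph{cyclic subspace code}. Such codes were introduced in \cite{EV}, motivated by error correction in network coding \cite{KK}.

A code has minimum distance at least $2k-2$ when any two of its members meet in dimension at most one. We write $M_q(n,k)$ for the largest size of a cyclic code with this property. Counting $2$-dimensional subspaces gives the \emph{packing bound}
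\[
M_q(n,k)\leq J_q(n,k):=\frac{(q^n-1)(q^{n-1}-1)}{(q^k-1)(q^{k-1}-1)}.
\]
An orbit of full length $(q^n-1)/(q-1)$ has the required distance exactly when its members are \emph{Sidon spaces}, that is,
\begin{equation}\label{eq:sidon}
\dim(U\cap\lambda U)\leq1
\end{equation}
for all $\lambda\in\fqn\setminus\fq$; see \cite{BSZ} and \cite[Lemma 34]{RRT}. Their existence was studied in \cite{TMBR,BEGR,RRT}. A Sidon space of dimension $k\geq3$ requires $n\geq2k$. In the extremal case $n=2k$, Roth, Raviv and Tamo \cite{RRT} considered the subspaces
\begin{equation}\label{eq:V}
V_{s,\gamma}=\{x+\gamma x^{q^s}\colon x\in\fqk\},\qquad 0<s<k,\quad \gcd(s,k)=1,\quad \gamma\in\fqn\setminus\fqk,
\end{equation}
and obtained the following:
\begin{itemize}
\item $V_{s,\gamma}$ is a Sidon space if $\N_{q^n/q}(\gamma)\neq1$;
\item $\lfloor(q-1)/2\rfloor$ orbits of such spaces can be joined into one code of minimum distance $2k-2$, whose size is $(\frac12+o(1))J_q(2k,k)$ as $q\to\infty$.
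\end{itemize}
These spaces were further investigated in \cite{Zullo,CPSZ,CGPZ}. Much work has gone into closing the gap to the packing bound when $k$ divides $n$; see for instance \cite{YJ,CS}. In particular, Castello and Santonastaso \cite{CS} reached the bound asymptotically for infinitely many values of $n/k$. For $n=2k$, to the best of our knowledge, the factor $\frac12$ has been neither improved nor shown to be necessary, and the Sidon spaces have not been classified.

In this paper we solve both problems for $k\geq65$ and $q\geq(2k)^{10}$. In this range we prove that:
\begin{itemize}
\item every Sidon space in $\cG_q(2k,k)$ lies in the orbit of some $V_{s,\gamma}$ with $\N_{q^n/q}(\gamma)\neq1$ (Theorem \ref{th:class});
\item the largest cyclic codes can all be described, and (Theorem \ref{th:size})
\[
M_q(2k,k)=\left\lfloor\frac{q-1}{2}\right\rfloor\frac{q^{2k}-1}{q-1}+q^k+1 .
\]
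\end{itemize}
Together with an elementary construction, this determines the limit of $M_q(rk,k)/J_q(rk,k)$ as $q\to\infty$, for all $r\geq2$ and $k\geq65$. It is $\frac12$ for $r=2$, and $1$ otherwise.

Our strategy has a parallel in scattered polynomials. Longobardi and Zanella \cite{LZ} split scatteredness into an L-part and an R-part with respect to a subfield. Bartoli, Zini and Zullo \cite{BZZ} then showed that the two parts behave very differently. The R-part is easy to satisfy, whereas the L-part is rigid over large fields, as can be detected by an absolutely irreducible component of an associated curve (a method going back, for scattered polynomials, to \cite{BZ}).

Similarly, for a divisor $t$ of $n$, we call $U$ \emph{R-$q^t$-partially Sidon} if \eqref{eq:sidon} holds for all $\lambda\in\F_{q^t}\setminus\fq$, and \emph{L-$q^t$-partially Sidon} if it holds for all $\lambda\in\fqn\setminus\F_{q^t}$. A subspace is Sidon if and only if it has both properties. The first property holds, for instance, for every subspace which is scattered over $\F_{q^t}$.

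After recalling some tools in Section \ref{sec:prelim}, we give the constructions in Section \ref{sec:first}. In Section \ref{sec:R} we use only the R-part. We show that a subspace either has the form \eqref{eq:V} or satisfies a connectivity condition. The proof adapts Hamidoune's method of atoms \cite{Ham}, which was applied to field extensions in a different way in \cite{BSZ}. In Section \ref{sec:L} we show that connectivity produces an absolutely irreducible component, and hence a multiplier violating the L-part. The curves of \cite{BZZ} are not available here, since we have no bound on the $q$-degree of a polynomial defining $U$, so we work with a determinantal variety instead. The main theorems are proved in Section \ref{sec:class}, and we end with some open problems.

\section{Preliminaries}\label{sec:prelim}

Except in Proposition \ref{prop:r}, we assume that $n=2k$. We write $\N=\N_{q^k/q}$, and $\bar z=z^{q^k}$ for $z\in\fqn$. The determinant of two vectors $a,b$ of length $2$ is denoted by $[a,b]$. We use the following three results.

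\begin{theorem}\cite[Theorem 18]{BSZ}\label{th:BSZ}
If $U\subseteq\fqn$ is a Sidon space of dimension $k\geq3$, then the products of two elements of $U$ span a space of dimension at least $2k$.
\end{theorem}

\begin{theorem}[Matroid union, {\cite[Section 11.3]{Oxley}}]\label{th:union}
Let $\rho_1,\rho_2$ be the rank functions of two matroids on a finite set $T$. If $\rho_1(X)+\rho_2(X)\geq|X|$ for all $X\subseteq T$, then $T$ is the disjoint union of an independent set of the first matroid and an independent set of the second.
\end{theorem}

\begin{theorem}\cite[Lemma 2.1 and Theorem 7.1]{CM}\label{th:CM}
An affine $\fq$-variety of dimension $d$ and degree $D$ has at most $Dq^d$ rational points. If it is absolutely irreducible, $d>0$ and $q>2(d+1)D^2$, then it has at least $q^d-(D-1)(D-2)q^{d-1/2}-5D^{13/3}q^{d-1}$ rational points.
\end{theorem}

Let $K$ be the algebraic closure of $\fq$ and let $G=\Z/n\Z$. We embed $\fqn$ in the algebra $K^G$ by $a\mapsto(a^{q^t})_{t\in G}$, which identifies $\fqn\otimes_{\fq}K$ with $K^G$. The Frobenius map of this $\fq$-structure is
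\[
\varphi(z)_t=z_{t-1}^q,
\]
and its fixed points are the elements of $\fqn$. The $K$-span of an $\fq$-subspace $U$ is denoted by $U_K$. A closed subvariety is defined over $\fq$ if and only if it is $\varphi$-stable.

\begin{lemma}\label{lem:points}
Let $n\geq130$, $q\geq n^{10}$ and $U,U'\in\cG_q(n,k)$. Let $Z\subseteq U_K\times U'_K$ be a $\varphi$-stable irreducible variety of positive dimension and of degree at most $n^2$. If $Z$ contains a pair of linearly independent vectors, then it contains a pair $(u,u')\in U\times U'$ of $\fq$-linearly independent elements.
\end{lemma}
\begin{proof}
Let $d=\dim Z\leq n$. By Theorem \ref{th:CM}, $Z$ has at least $q^d(1-n^{-1}-5n^{-4/3})>q^d/2$ rational points. Take coordinates with respect to an $\fq$-basis of $\fqn$. Some $2\times2$ minor of the pair does not vanish identically on $Z$. By B\'ezout's inequality and Theorem \ref{th:CM}, it vanishes at no more than $2n^2q^{d-1}<q^d/2$ rational points of $Z$.
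\end{proof}

Let $U\in\cG_q(n,k)$, and let $U^\perp\in\cG_q(n,k)$ be its orthogonal complement for the trace form. Since $(U\cap\lambda U)^\perp=U^\perp+\lambda^{-1}U^\perp$, we have $\dim(U\cap\lambda U)=\dim(U^\perp\cap\lambda^{-1}U^\perp)$. Hence the partial Sidon properties are preserved by $\perp$. Moreover, $(U^\perp)_K$ is the dual of $U_K$ for the standard inner product of $K^G$.

For $S\subseteq G$, let $\rho_U(S)$ be the dimension of the projection of $U_K$ onto the coordinates in $S$, and let $U_K(S)$ be the space of vectors of $U_K$ with support contained in $S$. Define
\[
\delta_U(S)=|S|-2\dim U_K(S).
\]
The function $\delta_U$ is invariant under translations, because $U_K$ is $\varphi$-stable. It is also submodular, that is, $\delta_U(S\cup S')+\delta_U(S\cap S')\leq\delta_U(S)+\delta_U(S')$. From $\dim U_K(G\setminus Y)=k-\rho_U(Y)$ and $\dim (U^\perp)_K(Y)=|Y|-\rho_U(Y)$ we get
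\begin{equation}\label{eq:dual}
\delta_U(G\setminus Y)=2\rho_U(Y)-|Y|=\delta_{U^\perp}(Y).
\end{equation}
We call a pair $(U,U')$ of elements of $\cG_q(n,k)$ \emph{well connected} if
\begin{equation}\label{eq:wc}
\rho_U(Y)+\rho_{U'}(Y)-|Y|\geq\min\{|Y|,\,n-|Y|,\,3\}\qquad\mbox{for all }Y\subseteq G.
\end{equation}

\section{First examples}\label{sec:first}

In this section we study the spaces \eqref{eq:V} and prove the lower bounds. Let $k\geq3$ and write $x^\sigma=x^{q^s}$. The element $x^{\sigma-1}$ determines $x\in\fqk^*$ up to a factor in $\fq^*$. Hence $V_{s,\gamma}$ meets every $\alpha\fqk$ in dimension at most one, and in particular it is R-$q^k$-partially Sidon. Also,
\begin{equation}\label{eq:equiv}
V_{s,\gamma}=\gamma V_{k-s,1/\gamma}\qquad\mbox{and}\qquad V_{s,\gamma}=\mu V_{s,\mu^{\sigma-1}\gamma}\quad(\mu\in\fqk^*).
\end{equation}
So $V_{s,\gamma}$ and $V_{s,a\gamma}$ lie in the same orbit whenever $a\in\fqk$ and $\N(a)=1$.

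Let $V=V_{s,\gamma}$ and $V'=V_{s,\gamma'}$. For $w,w'\in\fqk^2$ consider the equation
\begin{equation}\label{eq:E}
[w+\gamma w^\sigma,\;w'+\gamma'w'^\sigma]=0.
\end{equation}
Suppose that the entries of $w$ are $\fq$-linearly independent. Then the entries of $w+\gamma w^\sigma$ span a $2$-dimensional subspace of $V$, and all such subspaces arise in this way. The nonzero solutions $w'$ of \eqref{eq:E} correspond bijectively to the elements $\mu\in\fqn^*$ which map this subspace into $V'$. Let $\Theta(w)$ be the determinant of the left-hand side of \eqref{eq:E}, viewed as an $\fq$-linear map in $w'$. It is a form of degree $2k$ over $\fq$ in the $\fq$-coordinates of $w$.

Over $K$ we use the coordinates $w_i=w^{\sigma^i}$ and $w'_i=w'^{\sigma^i}$, for $i\in\Z/k\Z$. For $0\leq i<k$ put
\[
c_i=\gamma^{\sigma^i},\quad c_i'=\gamma'^{\sigma^i},\quad P_i=w_i+c_iw_{i+1},\quad \bar P_i=w_i+\bar c_iw_{i+1},\quad d_i=[w_i,w_{i+1}].
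\]
The $n$ conjugates of \eqref{eq:E} are
\begin{equation}\label{eq:layers}
[P_i,\,w'_i+c'_iw'_{i+1}]=0,\qquad[\bar P_i,\,w'_i+\bar c'_iw'_{i+1}]=0\qquad(0\leq i<k).
\end{equation}
We have $[P_i,\bar P_i]=(\bar c_i-c_i)d_i$. If $d_i\neq0$, the $i$-th pair of equations says that $w'_{i+1}=g_iw'_i$, where $g_i$ is the $2\times 2$ matrix defined by
\[
g_iP_i=-P_i/\bar c_i',\qquad g_i\bar P_i=-\bar P_i/c_i'.
\]
Writing $\doteq$ for equality up to a nonzero constant, block elimination gives
\begin{equation}\label{eq:Theta}
\Theta\doteq d_0\cdots d_{k-1}\det(I-g_{k-1}\cdots g_0).
\end{equation}
Expressing $w_i$ and $w_{i+1}$ in terms of $P_i$ and $\bar P_i$, we find
\begin{equation}\label{eq:gw}
\begin{aligned}
(\bar c_i-c_i)\,g_iw_i&=\Big(\frac{c_i}{c_i'}-\frac{\bar c_i}{\bar c_i'}\Big)w_i+c_i\bar c_i\Big(\frac1{c_i'}-\frac1{\bar c_i'}\Big)w_{i+1},\\
(\bar c_i-c_i)\,g_i^{-1}w_{i+1}&=(\bar c_i'-c_i')\,w_i+(c_i\bar c_i'-\bar c_ic_i')\,w_{i+1}.
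\end{aligned}
\end{equation}

The next proposition is essentially known; compare \cite{RRT,NPSZ,Zullo,CPSZ}. We include a proof because we need both implications.

\begin{proposition}\label{prop:prop}
Let $\nu=\N_{q^n/q}(\gamma)$ and $a\in\fqk^*$.
\begin{enumerate}
\item $V_{s,\gamma}$ is a Sidon space if and only if $\nu\neq1$.
\item If $\N(a)\neq1$, then $\dim(\mu V_{s,\gamma}\cap V_{s,a\gamma})\leq1$ for all $\mu\in\fqn^*$ if and only if $\N(a)\nu\neq1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\gamma'=a\gamma$, and let $w\in\fqk^2$ have $\fq$-linearly independent entries, so that all $d_i$ are nonzero. By \eqref{eq:gw}, $g_iw_i=w_{i+1}/a^{\sigma^i}$. Hence $g_{k-1}\cdots g_0$ has the eigenvalue $1/\N(a)$. Its determinant is $1/(\N(a)^2\nu)$, so the other eigenvalue is $1/(\N(a)\nu)$. Part 2 now follows from \eqref{eq:Theta}. If $a=1$ and $\nu\neq1$, the solutions of \eqref{eq:E} form a $1$-dimensional space. They correspond to $\mu\in\fq$, so $V_{s,\gamma}$ is Sidon.

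Finally, let $\nu=1$. In the $\fqk$-basis $1,\gamma$, the first coordinate of $(x+\gamma x^\sigma)(y+\gamma y^\sigma)$ is $xy-\gamma\bar\gamma(xy)^\sigma$. The map $z\mapsto z-\gamma\bar\gamma z^\sigma$ is singular on $\fqk$, because $\N(\gamma\bar\gamma)=1$. So the products span a space of dimension less than $2k$, and Theorem \ref{th:BSZ} applies.
\end{proof}

This gives the multi-orbit codes of \cite{RRT}, to which the orbit of $\fqk$ can be added. Let $\nu=\N_{q^n/q}(\gamma)$, and let $T\subseteq\fq^*$ satisfy $\nu tt'\neq1$ for all $t,t'\in T$, including $t=t'$. For $t\in T$ choose $a_t\in\fqk$ with $\N(a_t)=t$. We denote by $\cC(s,\gamma,T)$ the union of the orbits of $\fqk$ and of the spaces $V_{s,a_t\gamma}$, $t\in T$.

\begin{corollary}\label{cor:lower}
The code $\cC(s,\gamma,T)$ has minimum distance at least $2k-2$ and size $|T|\frac{q^n-1}{q-1}+q^k+1$. We always have $|T|\leq\lfloor(q-1)/2\rfloor$, and equality holds for suitable $\gamma$ and $T$.
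\end{corollary}
\begin{proof}
The first claim follows from Proposition \ref{prop:prop}, since every $V_{s,a_t\gamma}$ meets every $\alpha\fqk$ in dimension at most one. The condition on $T$ says that $T$ is disjoint from its image under the involution $t\mapsto1/(\nu t)$. If $\gamma$ is primitive, this involution has no fixed point for $q$ odd, and exactly one for $q$ even.
\end{proof}

When $n/k\geq3$, the two parts of the distance condition can be met separately. The following construction fills the lines of a projective space over $\fqk$ with scattered subspaces. It extends to every $r\geq3$ the asymptotic conclusion of \cite{CS}.

\begin{proposition}\label{prop:r}
Let $n=rk$ with $r\geq3$ and $k\geq2$. Then $M_q(n,k)\geq(1-3q^{-k})\,q^{2(n-k)}$.
\end{proposition}
\begin{proof}
Put $Q=q^k$. There are at least $Q^{2r-4}$ two-dimensional $\F_Q$-subspaces $L$ of $\fqn$. The stabilizer of $L$ in $\fqn^*$ is $\F_Q^*$, unless $r$ is even and $L$ is one of the $(Q^r-1)/(Q^2-1)\leq2Q^{2r-6}$ multiples of $\F_{Q^2}$. We discard these exceptions and choose a representative $L=\langle e_0,e_1\rangle_{\F_Q}$ of each remaining orbit. Let $\cC_L$ consist of the $Q^2-Q$ subspaces
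\[
\{xe_0+(ax+bx^q)e_1\colon x\in\F_Q\},\qquad a\in\F_Q,\ b\in\F_Q^*.
\]
Multiplication by $\mu\in\F_Q^*$ replaces $b$ with $b\mu^{1-q}$, so $\cC_{\lambda L}:=\lambda\cC_L$ is well defined. The union of all these families is a cyclic code.

Two members of the same family meet in dimension at most one, since a nonzero polynomial $ax+bx^q$ has at most $q$ roots. Two members of different families meet inside some $\alpha\F_Q$, hence in dimension at most one because $b\neq0$. The code has at least $(Q^2-Q)(Q^{2r-4}-2Q^{2r-6})\geq(1-3/Q)Q^{2r-2}$ members.
\end{proof}

\section{R-partially Sidon spaces}\label{sec:R}

Throughout this section $n=2k\geq130$, and $U\in\cG_q(n,k)$ is R-$q^t$-partially Sidon for every divisor $t<n$ of $n$. The same then holds for $U^\perp$. No assumption is made on $q$.

\begin{lemma}\label{lem:coset}
Let $W\in\{U,U^\perp\}$, and let $t>1$ divide $n$. Then $W$ contains no nonzero $\F_{q^t}$-subspace, and no nonzero vector of $W_K$ is supported in a coset of $tG$.
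\end{lemma}
\begin{proof}
The first claim is clear for $t=n$. For $t<n$, such a subspace would have dimension at least $2$ and would lie in $W\cap\lambda W$ for all $\lambda\in\F_{q^t}^*$. If $z\in W_K$ is supported in a coset of $tG$ and $\lambda\in\F_{q^t}$, then $\lambda z$ is a scalar multiple of $z$. Hence $z$ lies in the $K$-span of $\bigcap_{\lambda\in\F_{q^t}^*}\lambda^{-1}W$. This intersection is an $\F_{q^t}$-subspace of $W$, so it is zero.
\end{proof}

A \emph{fragment} is a pair $(W,S)$ with $W\in\{U,U^\perp\}$, $S\subseteq G$ and $\delta_W(S)<\min\{|S|,n-|S|,3\}$. By \eqref{eq:dual}, a fragment exists if and only if $(U,U)$ is not well connected. An \emph{atom} is a fragment for which $\delta_W(S)$ is minimal and, subject to this, $|S|$ is minimal.

\begin{lemma}\label{lem:four}
If $(W,S)$ is an atom, then $|S|=4$, and $W_K(S)$ is spanned by a vector whose support is exactly $S$.
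\end{lemma}
\begin{proof}
Write $\delta=\delta_W$, $\kappa=\delta(S)\leq2$ and $m=|S|$. Then $W_K(S)\neq0$, so $m\geq\kappa+2$, and $m\equiv\kappa\pmod 2$. By \eqref{eq:dual}, $(W^\perp,G\setminus S)$ is a fragment with the same value $\kappa$, so $m\leq k$. By minimality,
\begin{equation}\label{eq:proper}
\delta(S')\geq\min\{|S'|,\kappa+1\}\qquad\mbox{for every }S'\subsetneq S.
\end{equation}
Therefore, if $\Omega\subseteq G$ and $S'$ is a translate of $S$ not contained in $\Omega$, submodularity gives
\begin{equation}\label{eq:step}
\delta(\Omega\cup S')\leq\delta(\Omega)+\kappa-\min\{|\Omega\cap S'|,\kappa+1\}.
\end{equation}

Two distinct translates of $S$ share at most $\max\{\kappa,0\}$ points. Otherwise their union would have $\delta\leq\kappa-1$ by \eqref{eq:step}. Its complement is at least as large as their intersection, so the union would give a fragment with a smaller value.

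Let $H$ be the stabilizer of $S$ under translations. If distinct translates were always disjoint, $S$ would be a coset of $H\neq G$, contrary to Lemma \ref{lem:coset}. Since intersections of translates are unions of cosets of $H$, it follows that $1\leq|H|\leq\kappa\leq2$. Summing $|S\cap(S+g)|$ over $g\in G$ gives $m^2\leq2m+2n$, and so $5m\leq n-3$. By the minimality of $\kappa$, we conclude that
\begin{equation}\label{eq:five}
\delta(\Omega)\geq\kappa\quad\mbox{for every nonempty union $\Omega$ of at most five translates of $S$.}
\end{equation}

For $x\in S$ put $S_x=S+x$, and note that $x+x'+H\subseteq S_x\cap S_{x'}$. If $\kappa=1$, then $H$ is trivial and $m\geq3$. Add three of the sets $S_x$ one at a time. They meet the union of the previous ones in $0,1,2$ points. So \eqref{eq:step} gives $\delta\leq1+0-1=0$ for their union, contrary to \eqref{eq:five}.

Thus $\kappa=2$. Suppose that $m\geq6$. We distinguish two cases.
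\begin{itemize}
\item \emph{Distinct translates share at most one point.} Then $H$ is trivial. Five of the sets $S_x$ meet the union of the previous ones in $0,1,2,3,4$ points. So their union has $\delta\leq2+1+0-1-1=1$, contrary to \eqref{eq:five}.
\item \emph{Some two translates share exactly two points.} Their relative shift is a difference of elements of $S$, so we may take them to be $S_{x_1}$ and $S_{x_2}$. Their union $\Omega$ has $\delta(\Omega)\leq2$. Any other $S_x$, and there is one since $m\geq3|H|$, meets $\Omega$ in at least $2|H|$ and at most $4<m$ points. By \eqref{eq:step} and \eqref{eq:five} it meets $\Omega$ in exactly two points, and so $H$ is trivial. Choose two further elements $x_3,x_4\in S$. Then $\delta(\Omega\cup S_{x_3})\leq2$, and $S_{x_4}$ meets $\Omega\cup S_{x_3}$ in three or four points. The union of the four sets has $\delta\leq1$, contrary to \eqref{eq:five}.
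\end{itemize}
Hence $m=4$ and $\dim W_K(S)=1$. By \eqref{eq:proper}, no proper subset of $S$ supports a nonzero vector of $W_K$.
\end{proof}

\begin{lemma}\label{lem:shape}
If $(W,S)$ is an atom, then $S$ is the union of two cosets of $\{0,k\}$.
\end{lemma}
\begin{proof}
We may assume that $S=\{0,a_1,a_2,a_3\}$. Let $z\in W_K$ have support $S$. By Lemma \ref{lem:coset}, $S$ generates $G$, so the lattice $\Z^3+\Z\cdot\frac1n(a_1,a_2,a_3)$ has covolume $1/n$. The symmetric convex body
\[
\{y\in\mathbb{R}^3\colon\max\{0,y_1,y_2,y_3\}-\min\{0,y_1,y_2,y_3\}<1/4\}
\]
has volume $4\cdot4^{-3}=1/16>8/n$. By Minkowski's theorem it contains a nonzero lattice point $y\equiv\frac{\xi}{n}(a_1,a_2,a_3)\pmod{\Z^3}$.

Write $\xi/n=\xi'/o$ in lowest terms, and let $\pi\colon G\to\Z/o\Z$ be the surjection $g\mapsto\xi'g$. We call the integers $0,oy_1,oy_2,oy_3$ the \emph{heights} of the four points of $S$. They represent the images of these points under $\pi$, and the largest and the smallest height differ by some $l$ with $0<l<o/4$.

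Let $T\subset S$ be the set of points of largest height $h$. We claim that if $|T|\leq2$, then $T$ is a coset of $\{0,k\}$. Suppose not. For $0\leq j<o-l$, consider the vectors $\varphi^g(z)$ with $\pi(g)=j$. Their restrictions to the fibre $\pi^{-1}(h+j)$ have as supports all the translates of $T$ in this fibre. If $|T|=1$, they span a space of dimension $n/o$. If $|T|=2$, the supports are the edges of disjoint cycles of length at least $3$ covering the fibre. After one edge is deleted from each cycle, the remaining vectors are independent. In both cases the restrictions span a space of dimension at least $\frac23\cdot\frac no$. The vectors with a smaller value of $j$ vanish on this fibre. Therefore
\[
k=\dim W_K\geq(o-l)\cdot\frac23\cdot\frac no>\frac n2,
\]
a contradiction. This proves the claim.

Replacing $y$ by $-y$, we see that the claim also holds for the set $T'$ of points of smallest height. The sets $T$ and $T'$ are disjoint, so one of them has at most two points and is a coset of $\{0,k\}$. Then the other has at most two points, and it is such a coset too.
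\end{proof}

We can now prove the dichotomy.

\begin{theorem}\label{th:R}
Either $(U,U)$ is well connected, or $U$ lies in the orbit of some $V_{s,\gamma}$.
\end{theorem}
\begin{proof}
Suppose that there is an atom $(W,S)$. By Lemma \ref{lem:shape} we may assume that $S=\{0,-s\}+\{0,k\}$ with $0<s<k$. The line $W_K(S)$ is stable under the $q^k$-semilinear map $\varphi^k$, so it is spanned by a vector $z$ with $\varphi^k(z)=z$. For a scalar $x\in\fqk$, the vector $\sum_{i=0}^{k-1}\varphi^i(xz)$ is fixed by $\varphi$. So it is an element of $W$, which we read off from its coordinate at $0$. Hence $W$ contains
\[
W_0=\{xe_0+x^{q^s}e_1\colon x\in\fqk\},\qquad\mbox{where }e_0=z_0\in\fqn^*,\quad e_1=z_{-s}^{q^s}\in\fqn^*.
\]
This is a nonzero vector space over $\F_{q^{\gcd(s,k)}}$, so $\gcd(s,k)=1$ by Lemma \ref{lem:coset}. If $e_1/e_0\in\fqk$, then $W_0$ has codimension at most one in $e_0\fqk$. Then $\dim(W\cap\lambda W)\geq k-2$ for all $\lambda\in\fqk^*$, which is excluded. Hence $\dim W_0=k$ and $W=e_0V_{s,e_1/e_0}$.

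This settles the case $W=U$. If $W=U^\perp$, let $e_0^*,e_1^*$ be the trace-dual basis of $e_0,e_1$ over $\fqk$. Then $U=\{xe_0^*-x^{q^s}e_1^*\colon x\in\fqk\}$, which has the same form.
\end{proof}

\section{An absolutely irreducible component}\label{sec:L}

Throughout this section $n=2k\geq130$ and $(U,U')$ is a well connected pair. Let $\cU=U_K\times U'_K$, a space of dimension $n$. For $x=(u,u')\in\cU$ and $t\in G$ put $x_t=(u_t,u'_t)\in K^2$. For $A\subseteq G$ let
\[
\cU_A=\{x\in\cU\colon x_t=0\mbox{ for all }t\in A\}.
\]
By \eqref{eq:wc}, the map $x\mapsto(x_t)_{t\in A}$ is onto $K^{2|A|}$ when $|A|\leq3$. We abbreviate $\cU_{\{t\}}$ and $\cU_{\{e,t\}}$ to $\cU_t$ and $\cU_{e,t}$.

For $x\in\cU$, let $\Phi(x)$ be the $n\times n$ matrix whose $t$-th row is the linear form $y\mapsto[x_t,y_t]$ on $\cU$. Its kernel contains $x$. We study the $\varphi$-stable variety
\[
\cD=\{x\in\cU\colon\dim\ker\Phi(x)\geq2\}.
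\]
Delete the row $e$ from $\Phi(x)$. The vector of signed maximal minors of the remaining rows is proportional to $x$ at every $x\neq0$. So it equals $\Delta^e(x)\,x$, where $\Delta^e$ is a form of degree $n-2$, possibly zero. The variety $\cD$ is the set of common zeros of the forms $\Delta^e$, $e\in G$.

We first show that the conditions on the directions of the vectors $x_t$ are in general position. Let $A,J\subseteq G$ be disjoint, with $|A|\leq2$ and $|J|=3$, and put $T=G\setminus(A\cup J)$. For a family $\Lambda=(\Lambda_t)_{t\in T}\in(\mathbb{P}^1)^T$ of lines through the origin of $K^2$, let
\[
R_A(\Lambda)=\{x\in\cU_A\colon x_t\in\Lambda_t\mbox{ for all }t\in T\}.
\]

\begin{lemma}\label{lem:gp}
For general $\Lambda$, the space $R_A(\Lambda)$ has dimension $3-|A|$, and no $x_t$ with $t\in T$ vanishes identically on it. Moreover, a given nonzero form on $\cU_A$ does not vanish identically on $R_A(\Lambda)$ for general $\Lambda$.
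\end{lemma}
\begin{proof}
On $\cU_A$, the linear forms $u_t$ and the linear forms $u'_t$, for $t\in T$, define two matroids. Their rank functions are $\rho_1(X)=\rho_U(X\cup A)-|A|$ and $\rho_2(X)=\rho_{U'}(X\cup A)-|A|$. For nonempty $X\subseteq T$, Condition \eqref{eq:wc} with $Y=X\cup A$ gives $\rho_1(X)+\rho_2(X)\geq|X|+1$.

Fix $t_0\in T$, and add a parallel copy of $t_0$ to both matroids. By Theorem \ref{th:union}, $T\setminus\{t_0\}$ is a disjoint union $T_1\cup T_2$, where $T_i\cup\{t_0\}$ is independent in the $i$-th matroid. Hence the $|T|+1$ linear conditions
\[
x_{t_0}=0,\qquad x_t\in\Lambda_t\quad(t\in T\setminus\{t_0\})
\]
are independent on $\cU_A$ when the lines $\Lambda_t$ are suitable coordinate axes. So they are independent for general $\Lambda$. Since $\dim\cU_A-|T|=3-|A|$, the first sentence follows.

Over a dense open set of families $\Lambda$, the spaces $R_A(\Lambda)$ thus form a vector bundle whose total space has dimension $\dim\cU_A$. Its map to $\cU_A$ is injective on the nonempty open set where all $x_t$, $t\in T$, are nonzero. So the map is dominant, which proves the second sentence.
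\end{proof}

Let $|A|\leq1$ and $t\notin A$, and let $F$ be a nonzero form on $\cU_A$. We write $m_t(F)$ for the multiplicity of $F$ along $\cU_{A\cup\{t\}}$, that is, the largest $m$ with $F\in(u_t,u'_t)^m$. It is additive in $F$.

\begin{lemma}\label{lem:ineq}
For every $3$-subset $J$ of $G\setminus A$ we have $\sum_{t\notin A\cup J}m_t(F)\leq\deg F$.
\end{lemma}
\begin{proof}
Take $\Lambda$ general, so that $F$ is nonzero on $R=R_A(\Lambda)$. For $t\notin A\cup J$, the restrictions of $u_t$ and $u_t'$ to $R$ are multiples of a single nonzero linear form $\ell_t$. Its kernel is $R_{A\cup\{t\}}(\Lambda)$, where the line $\Lambda_t$ is omitted. By Lemma \ref{lem:gp} applied to $A\cup\{t\}$, no other $\ell_{t'}$ vanishes on this kernel. So the forms $\ell_t$ are pairwise non-proportional, and $\prod_t\ell_t^{m_t(F)}$ divides $F|_R$.
\end{proof}

The next lemma is the central step. It shows that a single irreducible factor of $\Delta^e$ passes through almost all the subspaces $\cU_{A\cup\{t\}}$.

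\begin{lemma}\label{lem:giant}
Let $e\in G$, and let $A=\emptyset$ or $A=\{e\}$. Suppose that the restriction $\Delta$ of $\Delta^e$ to $\cU_A$ is nonzero. Then $\Delta$ has an irreducible factor $F$ such that $m_t(\Delta)=m_t(F)=1$ for all but at most seven elements $t\neq e$.
\end{lemma}
\begin{proof}
The row $t$ of $\Phi(x)$ vanishes when $x_t=0$, so $m_t(\Delta)\geq1$ for all $t\neq e$. Thus $\sum_{t\neq e}m_t(\Delta)\geq n-1>\deg\Delta$, and some irreducible factor $F$ satisfies $\sum_{t\neq e}m_t(F)>\deg F$. At most two elements $t\neq e$ have $m_t(F)=0$, since three of them would form a set $J$ contradicting Lemma \ref{lem:ineq}.

Now apply Lemma \ref{lem:ineq} to $\Delta$ and any $3$-set $J$ not containing $e$. The $n-4$ positive integers $m_t(\Delta)$, $t\notin J\cup\{e\}$, have sum at most $n-2$, so at most two of them exceed $1$. Hence $m_t(\Delta)>1$ for at most five elements $t\neq e$.
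\end{proof}

\begin{lemma}\label{lem:local}
In the situation of Lemma \ref{lem:giant}, let $t\neq e$ satisfy $m_t(\Delta)=1$, and let $x^0$ be a general point of $\cU_{A\cup\{t\}}$. On a neighbourhood of $x^0$ in $\cU$, the rows of $\Phi(x)$ other than $e$ and $t$ are independent, and their kernel is spanned by $x$ and a regular function $y(x)$. Moreover $y(x^0)_t\neq0$, and
\begin{equation}\label{eq:local}
\Delta^e(x)=(\mbox{a unit})\cdot[x_t,y(x)_t]
\end{equation}
on this neighbourhood.
\end{lemma}
\begin{proof}
Each coordinate of $\Delta^e(x)\,x$ is a sum of products of an entry of the row $t$ and a maximal minor of the other $n-2$ rows. If these rows were dependent on all of $\cU_{A\cup\{t\}}$, both factors would vanish there, and we would have $m_t(\Delta)\geq2$. So they are independent near $x^0$, and $y(x)$ exists. Up to a unit, their exterior product corresponds to $x\wedge y(x)$. Contracting with the row $t$ gives \eqref{eq:local}. Since $x^0_t=0$, the equality $y(x^0)_t=0$ would make $\Delta$ singular at $x^0$, contrary to $m_t(\Delta)=1$.
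\end{proof}

\begin{proposition}\label{prop:comp}
The variety $\cD$ has a $\varphi$-stable irreducible component $Z$ of degree at most $n^2$ which contains $\cU_{e,t}$ for some $e\neq t$.
\end{proposition}
\begin{proof}
This is clear if $\cD=\cU$, so assume that $\cD\neq\cU$. Since $\varphi(\cU_t)=\cU_{t+1}$, either all or none of the spaces $\cU_t$ lie in $\cD$.

\emph{Case 1: all $\cU_t$ lie in $\cD$.} Choose $e$ with $\Delta^e\neq0$, and let $F$ be given by Lemma \ref{lem:giant} with $A=\emptyset$. Let $Z$ be the hypersurface $F=0$. Call $t\neq e$ good if $m_t(\Delta^e)=m_t(F)=1$. For good $t$, $Z$ is the only component of the hypersurface $\Delta^e=0$ which contains $\cU_t$.

Let $t$ be good and let $x\in\cU_t$ be general. Since $x\in\cD$, Lemma \ref{lem:local} shows that $\ker\Phi(x)=\langle x,y(x)\rangle$. Hence $x+\varepsilon y(x)\in\cD$ for all $\varepsilon\in K$. The closure of the set of all these points is irreducible and contains $\cU_t$. The inclusion is strict because $y(x)_t\neq0$, so the closure has dimension at least $n-1$. As $\Delta^e$ vanishes on it, the closure is $Z$. Thus $Z\subseteq\cD$.

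Now choose $t$ such that $t$ and $t+1$ are both good. Then $\varphi(Z)$ is an irreducible hypersurface contained in $\cD$ and containing $\cU_{t+1}$. Hence $\varphi(Z)=Z$.

\emph{Case 2: no $\cU_t$ lies in $\cD$.} The row $e$ vanishes on $\cU_e$, so $\cD\cap\cU_e$ is the zero set of $\Delta^e|_{\cU_e}$, and this form is nonzero. Apply Lemma \ref{lem:giant} with $e=0$ and $A=\{0\}$, and transport the result by the powers of $\varphi$. We obtain irreducible varieties $Y_e\subseteq\cD\cap\cU_e$ and a set $E\subset G$ with $|E|\leq7$, such that
\[
m_t(\Delta^e|_{\cU_e})=1\quad\mbox{and}\quad\cU_{e,t}\subseteq Y_e\qquad\mbox{whenever }t-e\notin E\cup\{0\}.
\]
Call a pair $\{e,t\}$ good if neither $t-e$ nor $e-t$ lies in $E\cup\{0\}$.

Let $\{e,t\}$ be good and let $x^0\in\cU_{e,t}$ be general. Lemma \ref{lem:local} applies in both orders, with the same function $y(x)$. So $y^0=y(x^0)$ has $y^0_e\neq0$ and $y^0_t\neq0$. Near $x^0$, the variety $\cD$ is given by
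\[
[x_e,y(x)_e]=[x_t,y(x)_t]=0,
\]
or equivalently by $\Delta^t=\Delta^e=0$. The differentials of the two functions at $x^0$ are $z\mapsto[z_e,y^0_e]$ and $z\mapsto[z_t,y^0_t]$, which are independent. Hence $\cD$ is smooth of codimension $2$ at $x^0$, and exactly one component $Z_{e,t}$ of $\cD$ contains $\cU_{e,t}$. It is also a component of $\Delta^e=\Delta^t=0$, so its degree is at most $(n-2)^2$.

By this uniqueness, $Z_{e,t}$ contains the irreducible variety $Y_e$. It therefore contains $\cU_{e,t'}$ for every good pair $\{e,t'\}$, and so $Z_{e,t}=Z_{e,t'}$. Each $e$ belongs to at least $n-15$ good pairs, so any two elements of $G$ have a common good partner. It follows that all the components $Z_{e,t}$ coincide. Since $\varphi(Z_{e,t})=Z_{e+1,t+1}$, this component is $\varphi$-stable.
\end{proof}

\begin{theorem}\label{th:L}
Let $n=2k\geq130$ and $q\geq n^{10}$. If $(U,U')$ is well connected, then $\dim(U\cap\mu U')\geq2$ for some $\mu\in\fqn\setminus\fq$.
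\end{theorem}
\begin{proof}
The space $\cU_{e,t}$ is a product of two spaces of dimension $k-2$, so it contains a pair of independent vectors. By Proposition \ref{prop:comp} and Lemma \ref{lem:points}, $\cD$ contains a point $x=(u,u')\in U\times U'$ with $u,u'$ independent over $\fq$. The kernel of $\Phi(x)$ is $\varphi$-stable, so it contains a pair $(v,v')\in U\times U'$ outside $\fq x$. Then $uv'=u'v$, that is, $(v,v')=\lambda(u,u')$ for some $\lambda\in\fqn\setminus\fq$. Put $\mu=u/u'\notin\fq$. The independent elements $u=\mu u'$ and $v=\mu v'$ lie in $U\cap\mu U'$.
\end{proof}

\section{The classification and the largest cyclic codes}\label{sec:class}

We first combine the two previous sections.

\begin{theorem}\label{th:class}
Let $k\geq65$, $n=2k$ and $q\geq n^{10}$. A subspace $U\in\cG_q(n,k)$ is a Sidon space if and only if
\[
U=\alpha\,\{x+\gamma x^{q^s}\colon x\in\fqk\}
\]
for some $\alpha\in\fqn^*$, some $s$ coprime to $k$, and some $\gamma\in\fqn\setminus\fqk$ with $\N_{q^n/q}(\gamma)\neq1$.
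\end{theorem}
\begin{proof}
If $U$ is Sidon, then $(U,U)$ is not well connected by Theorem \ref{th:L}. By Theorem \ref{th:R}, $U$ lies in the orbit of some $V_{s,\gamma}$. The norm condition and the converse are given by Proposition \ref{prop:prop}.
\end{proof}

It remains to decide which of these orbits can occur together in a code. In the next two propositions $k\geq65$ and $q\geq n^{10}$.

\begin{proposition}\label{prop:diffs}
If $s'\not\equiv\pm s\pmod k$, then $\dim(V_{s,\gamma}\cap\mu V_{s',\gamma'})\geq2$ for some $\mu\in\fqn^*$.
\end{proposition}
\begin{proof}
By Theorem \ref{th:L} it suffices to show that the pair is well connected. Put $V=V_{s,\gamma}$ and $f(Y)=2\rho_V(Y)-|Y|$, and define $f'$ in the same way for $V_{s',\gamma'}$. The left-hand side of \eqref{eq:wc} is $(f(Y)+f'(Y))/2$.

In the coordinates $X_j=x^{q^j}$, $j\in\Z/k\Z$, the $t$-th coordinate of $V_K$ is $X_t+\gamma^{q^t}X_{t+s}$. So the \emph{layer} $\{t,t+k\}$ carries two independent forms in $X_t$ and $X_{t+s}$, both with nonzero coefficients. We arrange the layers in a cycle with step $s$. A layer is called full, half or empty if it contains two, one or no points of $Y$, respectively.

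Suppose that no layer is empty. If some layer is full, then $\rho_V(Y)=k$ and $f(Y)=n-|Y|$. Otherwise $\rho_V(Y)\geq k-1$ and $f(Y)\geq k-2$.

Suppose that some layer is empty. The maximal runs of nonempty layers involve disjoint sets of variables. A run of $m$ half layers has rank $m$ and contributes $m$ to $f(Y)$. A run of $m$ layers containing a full layer has rank $m+1$. It contributes $2+h$, where $h$ is the number of its half layers.

Hence $f(Y)\geq\min\{|Y|,n-|Y|,3\}$, with a single type of exception. In the exceptional case $f(Y)=2$, and $Y$ is the preimage of an arithmetic progression $I\subset\Z/k\Z$ with difference $s$ and $2\leq|I|\leq k-2$. Such a set $I$ is not a progression with difference $s'$. Indeed, after a dilation we may take $s=1$. Then $|I\setminus(I+s')|=\min\{|I|,k-|I|,s',k-s'\}\geq2$, whereas this number is $1$ for a progression with difference $s'$. So $f'(Y)\geq3$, and in fact $f'(Y)\geq4$ because $|Y|$ is even. The same holds with $f$ and $f'$ interchanged, and \eqref{eq:wc} follows.
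\end{proof}

\begin{proposition}\label{prop:diffg}
If $\gamma'/\gamma\notin\fqk$, then $\dim(\mu V_{s,\gamma}\cap V_{s,\gamma'})\geq2$ for some $\mu\in\fqn^*$.
\end{proposition}
\begin{proof}
We use the notation of Section \ref{sec:first}, and restrict $\Theta$ to $w_0=0$. Up to constant row operations, the equations \eqref{eq:layers} with $i=0$ and $i=k-1$ become
\[
[w_1,w_0']=[w_1,w_1']=[w_{k-1},w'_{k-1}]=[w_{k-1},w_0']=0.
\]
The two equations in $w_0'$ contribute the factor $[w_{k-1},w_1]$ to the determinant. Eliminating $w_2',\ldots,w'_{k-1}$ by means of the remaining pairs of equations, we obtain
\begin{align*}
\Theta|_{w_0=0}&\doteq[w_{k-1},w_1]\,d_1\cdots d_{k-2}\,[w_{k-1},\,g_{k-2}\cdots g_1w_1]\\
&\doteq[w_{k-1},w_1]\,d_1d_{k-2}\,[\xi,B\eta],
\end{align*}
where
\[
\xi=g_{k-2}^{-1}w_{k-1},\qquad\eta=g_1w_1,\qquad B=(d_{k-3}g_{k-3})\cdots(d_2g_2).
\]
By \eqref{eq:gw}, $\eta$ is a constant combination of $w_1,w_2$, and $\xi$ is a constant combination of $w_{k-2},w_{k-1}$. The coefficients of $w_1$ and $w_{k-1}$ are nonzero, because $\gamma'/\gamma\notin\fqk$. So $\xi,\eta,w_2,\ldots,w_{k-2}$ are independent coordinates.

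The matrix $d_ig_i$ is the polynomial matrix
\[
z\longmapsto\frac{-1}{\bar c_i-c_i}\left(\frac{[z,\bar P_i]}{\bar c_i'}\,P_i+\frac{[P_i,z]}{c_i'}\,\bar P_i\right).
\]
Hence the entries of $B$ are forms of degree $2k-8$ in $w_2,\ldots,w_{k-2}$, and $\det B\doteq(d_2\cdots d_{k-3})^2$. An irreducible common factor of these entries would be one of the $d_i$. At a general point of $d_i=0$, the vectors $P_i$ and $\bar P_i$ are nonzero and proportional, so $d_ig_i\neq0$ because $c_i'\neq\bar c_i'$. The other factors of $B$ are invertible there. Thus the entries of $B$ are coprime. A nonsingular bilinear form in two pairs of variables is irreducible, so $[\xi,B\eta]$ is irreducible over $K$ by Gauss's lemma. Its degree is $2k-6$.

It follows that $\Theta$ has an irreducible factor of degree at least $2k-6>k$. Since $\deg\Theta=2k$, this factor is unique up to a scalar, so its zero set is $\varphi$-stable. This hypersurface contains a pair of independent vectors, because the dependent pairs have codimension $k-1$. Identifying $w$ with $w+\gamma w^\sigma\in V_{s,\gamma}\times V_{s,\gamma}$, Lemma \ref{lem:points} gives $w\in\fqk^2$ with $\fq$-linearly independent entries and $\Theta(w)=0$. Then \eqref{eq:E} has a nonzero solution.
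\end{proof}

\begin{theorem}\label{th:size}
Let $k\geq65$, $n=2k$ and $q\geq n^{10}$. Every cyclic subspace code in $\cG_q(n,k)$ of minimum distance at least $2k-2$ is contained in some $\cC(s,\gamma,T)$. In particular,
\[
M_q(2k,k)=\left\lfloor\frac{q-1}{2}\right\rfloor\frac{q^{2k}-1}{q-1}+q^k+1 .
\]
\end{theorem}
\begin{proof}
Let $\cC$ be such a code and let $U\in\cC$. The stabilizer of $U$ in $\fqn^*$ is $\F_{q^t}^*$ for some $t$ dividing $k$. If $t>1$, the members of the orbit meet pairwise in $\F_{q^t}$-subspaces, hence trivially. Then $\frac{q^n-1}{q^t-1}(q^k-1)\leq q^n-1$, so $t=k$ and $U$ lies in the orbit of $\fqk$.

If $t=1$, then $U$ is a Sidon space. By Theorem \ref{th:class}, the full-length orbits in $\cC$ are represented by spaces $V_{s_j,\gamma_j}$. We may assume that there is at least one. By Proposition \ref{prop:diffs} and \eqref{eq:equiv}, we may take all $s_j$ equal to the same $s$. By Proposition \ref{prop:diffg}, $\gamma_j=a_j\gamma$ for a fixed $\gamma$ and suitable $a_j\in\fqk^*$. The norms $t_j=\N(a_j)$ are distinct, again by \eqref{eq:equiv}. Let $\nu=\N_{q^n/q}(\gamma)$. Proposition \ref{prop:prop} gives $\nu t_it_j\neq1$, by part 1 for $i=j$ and by part 2 for $i\neq j$. Thus $\cC\subseteq\cC(s,\gamma,T)$, where $T$ is the set of the $t_j$. The formula follows from Corollary \ref{cor:lower}.
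\end{proof}

Since $J_q(n,k)=(1+o(1))q^{2(n-k)}$ as $q\to\infty$, Theorem \ref{th:size} and Proposition \ref{prop:r} yield the following.

\begin{corollary}
For fixed $k\geq65$ and $r\geq2$,
\[
\lim_{q\to\infty}\frac{M_q(rk,k)}{J_q(rk,k)}=\begin{cases}1/2&\mbox{if }r=2,\\ 1&\mbox{if }r\geq3.\end{cases}
\]
\end{corollary}

\section{Open problems}

Our results leave the following questions open.

\begin{itemize}
\item Theorems \ref{th:class} and \ref{th:size} are proved only for $k\geq65$, a bound which comes from Minkowski's theorem in Lemma \ref{lem:shape}. What is the smallest $k$ from which they hold for large $q$?
\item Theorem \ref{th:R} holds for every $q$, whereas Theorem \ref{th:L} requires $q\geq n^{10}$. Can a well connected pair $(U,U)$ come from a Sidon space when $q$ is fixed and $k$ is large? For $q=2$ the norm condition in Proposition \ref{prop:prop} never holds, so by Theorem \ref{th:R} every Sidon space in $\cG_2(2k,k)$ with $k\geq65$ would be of this kind.
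\item For $n=2k$, is there a similar loss with respect to the packing bound for cyclic codes whose members meet in dimension at most $h$, with $h\geq2$ fixed?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BSZ} C. Bachoc, O. Serra and G. Z\'emor, An analogue of Vosper's theorem for extension fields, \emph{Math. Proc. Cambridge Philos. Soc.} 163 (2017), 423--452.

\bibitem{BZ} D. Bartoli and Y. Zhou, Exceptional scattered polynomials, \emph{J. Algebra} 509 (2018), 507--534.

\bibitem{BZZ} D. Bartoli, G. Zini and F. Zullo, Investigating the exceptionality of scattered polynomials, \emph{Finite Fields Appl.} 77 (2022).

\bibitem{BEGR} E. Ben-Sasson, T. Etzion, A. Gabizon and N. Raviv, Subspace polynomials and cyclic subspace codes, \emph{IEEE Trans. Inform. Theory} 62 (2016), 1157--1165.

\bibitem{CM} A. Cafure and G. Matera, Improved explicit estimates on the number of solutions of equations over a finite field, \emph{Finite Fields Appl.} 12 (2006), 155--185.

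\bibitem{CGPZ} C. Castello, H. Gluesing-Luerssen, O. Polverino and F. Zullo, Quasi-optimal cyclic orbit codes, arXiv:2501.03802.

\bibitem{CPSZ} C. Castello, O. Polverino, P. Santonastaso and F. Zullo, Constructions and equivalence of Sidon spaces, \emph{J. Algebraic Combin.} 58 (2023).

\bibitem{CS} C. Castello and P. Santonastaso, Asymptotically optimal cyclic subspace codes, arXiv:2507.09290.

\bibitem{EV} T. Etzion and A. Vardy, Error-correcting codes in projective space, \emph{IEEE Trans. Inform. Theory} 57 (2011), 1165--1173.

\bibitem{Ham} Y. O. Hamidoune, An isoperimetric method in additive theory, \emph{J. Algebra} 179 (1996), 622--630.

\bibitem{KK} R. Koetter and F. R. Kschischang, Coding for errors and erasures in random network coding, \emph{IEEE Trans. Inform. Theory} 54 (2008), 3579--3591.

\bibitem{LZ} G. Longobardi and C. Zanella, Partially scattered linearized polynomials and rank metric codes, \emph{Finite Fields Appl.} 76 (2021).

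\bibitem{NPSZ} V. Napolitano, O. Polverino, P. Santonastaso and F. Zullo, Linear sets on the projective line with complementary weights, \emph{Discrete Math.} 345 (2022).

\bibitem{Oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem{RRT} R. M. Roth, N. Raviv and I. Tamo, Construction of Sidon spaces with applications to coding, \emph{IEEE Trans. Inform. Theory} 64 (2018), 4412--4422.

\bibitem{TMBR} A.-L. Trautmann, F. Manganiello, M. Braun and J. Rosenthal, Cyclic orbit codes, \emph{IEEE Trans. Inform. Theory} 59 (2013), 7386--7404.

\bibitem{YJ} S. Yu and L. Ji, New constructions of cyclic subspace codes, arXiv:2305.15627.

\bibitem{Zullo} F. Zullo, Multi-orbit cyclic subspace codes and linear sets, \emph{Finite Fields Appl.} 87 (2023); arXiv:2112.08781.

\end{thebibliography}

\end{document}
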